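\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bg}{\mathbf g}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\en}{\mathsf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
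\newcommand{\ini}{\mathrm{in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp hydrodynamic and Newtonian limits of rVMB]{Sharp hydrodynamic and Newtonian limits from the relativistic Vlasov-Maxwell-Boltzmann system to the full Euler-Poisson system for large unprepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the full compressible Euler-Poisson system in $\R^3$ from the one-species relativistic Vlasov-Maxwell-Boltzmann system, letting the Knudsen number $\eps\to0$ and the speed of light $c\to\infty$ independently. The limit holds on every compact subinterval of the lifespan of a smooth solution without vacuum, which may be large, rotational and non-isentropic. The initial distribution is smooth with Gaussian tails, but may be far from any local Maxwellian, and the initial field may carry radiation of order one. For magnetostatic initial fields the error outside an initial layer is $O(\eps+c^{-2})$, and this order is optimal for every non-constant solution. No Hilbert expansion is used. The proof is an energy method whose momentum weight is a local Maxwellian plus a small, decreasing multiple of a hotter global one.
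\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and formulation}
Consider a hot collisional electron gas moving through a fixed ion background of density $\bar n>0$. We normalize mass, charge and Boltzmann's constant to one. The Lorentz factor, velocity and kinetic energy of an electron of momentum $p\in\R^3$ are
\[
\gamma=\sqrt{1+|p|^2/c^2},\qquad v=\frac p\gamma,\qquad \en=c^2(\gamma-1)=\frac{|p|^2}{1+\gamma}.
\]
The distribution $F(t,x,p)$, $x\in\R^3$, and the fields $E,B$ obey the relativistic Vlasov-Maxwell-Boltzmann system (rVMB)
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\cD F:=\partial_tF+v\cdot\nabla_xF-(E+c^{-1}v\times B)\cdot\nabla_pF=\eps^{-1}Q(F,F),\\
&\partial_tE-c\nabla\times B=4\pi\int vF\,dp,\qquad \partial_tB+c\nabla\times E=0,\\
&\dv E=4\pi\Big(\bar n-\int F\,dp\Big),\qquad \dv B=0 .
\end{aligned}\right.
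\end{equation}
As in \cite{WXZ}, the cross section is constant. We use the symmetrized operator
\[
Q(f,g)=\frac12\int_{\R^3}\!\int_{\mathbb S^2}v_\phi\big[f(p')g(q')+g(p')f(q')-f(p)g(q)-g(p)f(q)\big]d\omega\,dq .
\]
Here, with $p^0=c\gamma(p)$, $\fs=2(p^0q^0-p\cdot q+c^2)\le 4p^0q^0$ and $\fg^2=\fs-4c^2$,
\begin{gather}
v_\phi=\frac{c\,\fg\sqrt\fs}{4p^0q^0}=\frac12\sqrt{|v(p)-v(q)|^2-c^{-2}|v(p)\times v(q)|^2},\label{moller}\\
p',q'=\frac{p+q}2\pm\frac\fg2\Big(\omega+\Big(\frac{p^0+q^0}{\sqrt\fs}-1\Big)\frac{(p+q)\cdot\omega}{|p+q|^2}(p+q)\Big).\nonumber
\end{gather}
For $c=\infty$ we have $v=p$, $\en=|p|^2/2$, $v_\phi=|p-q|/2$, and $Q$ is the classical hard-sphere operator $Q_\infty$.

\subsection{Macro-micro decomposition}
The collision invariants are $\psi=(1,p,-\en)$. For $\lambda=(a,b,\beta)\in\R\times\R^3\times(0,\infty)$ let
\[
M_\lambda=z_c\,e^{\lambda\cdot\psi},\qquad \mu_\lambda=e^{a+b\cdot p-\beta|p|^2/2}
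\]
be the relativistic and classical Maxwellians. Fix $\bar\theta>0$ and set $\bar\lambda=(\log(\bar n(2\pi\bar\theta)^{-3/2}),0,1/\bar\theta)$, $\bar M=M_{\bar\lambda}$, $\bar\mu=\mu_{\bar\lambda}$. The constant $z_c=1+O(c^{-2})$ is chosen so that $\int\bar M\,dp=\bar n$. Note that $\bar M\ge z_c\bar\mu$. Following \cite{LYY}, we write
\begin{equation}\label{dec}
F=M_\lambda+G,\qquad \int\psi G\,dp=0,\qquad\lambda=\lambda(t,x),
\end{equation}
and we put $U=(\lambda,E,B)$, $\bar U=(\bar\lambda,0,0)$.

\subsection{The relativistic Euler-Maxwell system and the classical Euler-Poisson system}
The full relativistic Euler-Maxwell system (rEM) consists of the five equations $\int\psi\,\cD M_\lambda\,dp=0$ and of Maxwell's equations in \eqref{VMB} with $F=M_\lambda$. Its formal limit as $c\to\infty$ is the full Euler-Poisson system (EP)
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \Delta\phi=4\pi(\bar n-\rho),\\
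&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla(\rho\theta)=-\rho\nabla\phi,\\
&\partial_t\big[\rho(3\theta+|u|^2)\big]+\dv\big[\rho u(5\theta+|u|^2)\big]=-2\rho u\cdot\nabla\phi .
\end{aligned}\right.
\end{equation}
To a solution of \eqref{EP} we attach $\lambda_0(t,x)$ and $\mu$ by
\[
\mu=\mu_{\lambda_0}=\rho(2\pi\theta)^{-3/2}e^{-|p-u|^2/(2\theta)}.
\]

\subsection{A brief review of the two limits}
Caflisch \cite{Caf} justified the compressible Euler limit of the Boltzmann equation by a truncated Hilbert expansion. Initial layers were treated in perturbative settings by Ukai-Asano \cite{UA} and Lachowicz \cite{Lac}. The expansion was carried over to the Vlasov-Poisson-Boltzmann system by Guo-Jang \cite{GJ}, to the relativistic Boltzmann equation by Speck-Strain \cite{SS}, and to rVMB with $c=1$ by Guo-Xiao \cite{GX}. Duan-Yang-Yu \cite{DYY} used the macro-micro decomposition to obtain the classical Euler-Maxwell system near a constant state.

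For the Newtonian limit, see Strain \cite{Str} at the kinetic level and Peng-Wang \cite{PW} for the passage from Euler-Maxwell to Euler-Poisson on the torus. Wang-Xiao \cite{WX} took both limits at once for the field-free equation, with error $O(\eps+c^{-3/2})$.

The closest work, and to our knowledge the only one on the joint limit for \eqref{VMB}, is that of Wang-Xiong-Zhang \cite{WXZ}. They obtain the error $O(\eps+c^{-1})$ around the small, isentropic, irrotational, neutral solutions of Guo \cite{Guo}. Their temperature varies by less than a factor two. Their data are a Hilbert expansion of order at least nine plus a small remainder, with fields $O(\eps+c^{-1})$-close to electrostatic ones. They ask whether irrotationality can be dropped.

\subsection{Main results}
For a small $\beta_*>0$ let $J=e^{-\beta_*\en}$. Let $Z_i=\gamma\partial_{p_i}$. The letter $D$ denotes a word $\partial_x^\alpha Z_{i_1}\cdots Z_{i_j}$, of order $|D|=|\alpha|+j$. The space $\cH^k$ has the norm
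\[
\|h\|_k^2=\sum_{|D|\le k}\iint|Dh|^2J^{-1}dp\,dx .
\]
We fix an integer $s\ge5$ and make the following assumption.

\smallskip
\noindent{\bf (A)} \emph{The function $f^\ini(x,p)\ge0$ satisfies $e^{a_0|p|^2}(f^\ini-\bar\mu)\in H^{s+3}(\R^6)$ for some $a_0>0$. The system \eqref{EP} has a solution with $\rho,\theta>0$ and $(\rho-\bar n,u,\theta-\bar\theta,\nabla\phi)\in C([0,T];H^s)$, such that $\mu(0,x,\cdot)$ and $f^\ini(x,\cdot)$ have the same mass, momentum and energy for all $x$.}
\smallskip

No smallness is involved. Any solution of \eqref{EP} in this class with $H^{s+3}$ data is covered, by taking $f^\ini=\mu(0)$.

Let $\PP$ be the projection onto divergence-free fields and $\Omega=c\sqrt{-\Delta}$. To data $(F^\ini,E^\ini,B^\ini)$ for \eqref{VMB} we attach
\begin{align*}
\fa&=\|\la\Omega\ra^{-1}\PP E^\ini\|_{H^{s-1}}+\big\|\la\Omega\ra^{-2}\big(c\nabla\times B^\ini+4\pi\PP(\rho u)(0)\big)\big\|_{H^{s-1}}+c^{-1}\|B^\ini\|_{H^{s-2}},\\
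\fb&=\|F^\ini-\bar M-(f^\ini-\bar\mu)\|_s,\\
\fd&=\Big\|\int\psi\,(F^\ini-M_{\lambda_0(0)})\,dp\Big\|_{H^{s-2}}+\|(I-\PP)E^\ini-\nabla\phi(0)\|_{H^{s-2}} .
\end{align*}
The numbers $\fb$ and $\fd$ only express that the data approximate $f^\ini$ and its Coulomb field. For any fixed fields, $\fa\to0$ as $c\to\infty$ (Lemma \ref{l:fields}).

\begin{theorem}\label{t1}
Assume {\rm(A)}. Fix $A_\ini>0$ and a sufficiently small $\beta_*>0$. There are constants $\eta_0,\sigma,C>0$ with the following property. Let $\eps>0$, $c<\infty$, and let the data satisfy the last line of \eqref{VMB} and
\begin{equation}\label{small}
\|(E^\ini,B^\ini)\|_{H^s}\le A_\ini,\qquad \eps+c^{-1}+\fa+\fb+\fd\le\eta_0 .
\end{equation}
Then \eqref{VMB} has a unique solution with $(F-\bar M,E,B)\in C([0,T];\cH^s\times H^s\times H^s)$. It is classical, it has the form \eqref{dec}, and $F\ge0$ if $F^\ini\ge0$. The solution $U^c$ of rEM with $U^c(0)=U(0)$ exists on $[0,T]$, and for $0\le t\le T$,
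\begin{equation}\label{hydro}
\|G(t)\|_{s-1}\le C\big(\|G(0)\|_s\,e^{-\sigma t/\eps}+\eps\big),\qquad \|(U-U^c)(t)\|_{H^{s-2}}\le C\eps .
\end{equation}
\end{theorem}

To describe the radiation, let $(E^\flat,B^\flat)$ solve the linear system
\begin{equation}\label{flat}
\partial_tE^\flat-c\nabla\times B^\flat=4\pi\PP(\rho u),\quad \partial_tB^\flat+c\nabla\times E^\flat=0,\quad (E^\flat,B^\flat)(0)=(\PP E^\ini,B^\ini).
\end{equation}

\begin{theorem}\label{t2}
In the setting of Theorem \ref{t1}, for $0\le t\le T$,
\begin{align}
\|(\lambda-\lambda_0,\,E-\nabla\phi-E^\flat,\,B-B^\flat)(t)\|_{H^{s-2}}&\le C(\eps+c^{-2}+\fa+\fd),\label{lim1}\\
\|e^{|p|}(F-\mu)(t)\|_{L^\infty}&\le C\big(\eps+c^{-2}+\fa+\fd+\|G(0)\|_s\,e^{-\sigma t/\eps}\big).\label{lim2}
\end{align}
If the solution of \eqref{EP} is not the constant state, then for all data satisfying \eqref{small},
\begin{equation}\label{lower}
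\sup_{0\le t\le T}\|e^{|p|}(F-\mu)(t)\|_{L^\infty}\ge C^{-1}(\eps+c^{-2}).
\end{equation}
\end{theorem}

Given divergence-free $E_\perp,B_\perp\in H^s$, we single out two families of nonnegative data, both with $B^\ini=B_\perp$:
\begin{align}
&F^\ini=\bar M+z_c(f^\ini-\bar\mu),&&E^\ini=z_c\nabla\phi(0)+E_\perp;\label{da}\\
&F^\ini=\frac{\rho(0)M_{\lambda_0(0)}}{\int M_{\lambda_0(0)}dp},\quad f^\ini=\mu(0),&&E^\ini=\nabla\phi(0)+E_\perp .\label{db}
\end{align}
Let $B_1=-4\pi\nabla\times(-\Delta)^{-1}(\rho u)$ be the Biot-Savart field of the limiting current.

\begin{corollary}\label{c3}
Assume {\rm(A)} and take the data \eqref{da} or \eqref{db}.
\begin{enumerate}
\item For any fixed $E_\perp,B_\perp$ and any $t_1\in(0,T)$, $(F,E,B)\to(\mu,\nabla\phi,0)$ uniformly on $[t_1,T]\times\R^6$ as $\eps\to0$ and $c\to\infty$ in any manner.
\item Let $B_1(0)\in L^2$, $E_\perp=0$ and $B_\perp=c^{-1}B_1(0)$. For $\eps+c^{-1}$ small,
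\begin{gather*}
\|(E-\nabla\phi,B-c^{-1}B_1)(t)\|_{H^{s-2}}\le C(\eps+c^{-2}),\\
\|e^{|p|}(F-\mu)(t)\|_{L^\infty}\le C(\eps+c^{-2}+e^{-\sigma t/\eps}).
\end{gather*}
For the data \eqref{db} the term $e^{-\sigma t/\eps}$ is absent, so the left side of \eqref{lower} is then exactly of order $\eps+c^{-2}$, unless the solution of \eqref{EP} is constant.
\end{enumerate}
\end{corollary}

\begin{remark}
These results remove the assumptions of smallness, isentropy, irrotationality, neutrality, moderate temperature variation and preparation of the data in \cite{WXZ}. In particular they answer the question raised there. For the solutions of \cite{Guo}, $T$ is arbitrary. The condition $B_1(0)\in L^2$ says that the magnetostatic field has finite energy. It holds if $u(0)\in L^{6/5}$ or $\nabla\times u(0)=0$, and it is used only for the rate $c^{-2}$.
\end{remark}

\begin{remark}
Nothing is claimed after the first singularity of \eqref{EP}, or uniformly as $T\to\infty$. Also, \cite{WXZ} gives higher-order terms in $\eps$ for its prepared data, and needs only one derivative of the kinetic remainder, in a stronger momentum weight. We do not reproduce that information.
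\end{remark}

\subsection{Main difficulties and strategy of the proof}

\noindent{\bf (1) The choice of weight.}
The top-order energy estimate needs the symmetry of the linearized collision operator, which holds in $L^2(M_\lambda^{-1})$. But when the temperature varies, transport carries hot tails into cold regions, and $F$ leaves that space. Caflisch \cite{Caf} split the remainder and used a second, hotter Maxwellian. We use instead the single weight
\[
m=M_\lambda+\delta(t)J,\qquad \delta(t)=\delta_1e^{-\sigma t/\eps}+\eps^{1-\vartheta/3}.
\]
Coercivity holds uniformly in $\delta$. The loss of symmetry costs $\delta^{1+\vartheta}/\eps$, and passing from $J$ to $m$ in lower-order terms costs $\|G\|^2/(\eps\delta)$. Both have small time integrals. As in the theory of hyperbolic relaxation \cite{Yong}, we differentiate $\lambda$ and $G$ separately rather than $F$.

\smallskip
\noindent{\bf (2) Momentum derivatives.}
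The fields $Z_i$ generate Lorentz boosts and satisfy a Leibniz rule with $Q$. Chain rules of this kind were proved by Cao-Li \cite{CL} through the Carleman representation. They let us avoid the two-frame analysis of \cite{GS,WXZ}.

\smallskip
\noindent{\bf (3) Unprepared data.}
On $[0,\tau_*\eps]$ we compare $F$ with the classical space-homogeneous flow, which brings it close to a local Maxwellian. Radiation acts on the fluid only through its time integral, which is small. Finally, the bounds in $H^s$ are tame, so convergence in $H^{s-2}$ continues the solution up to $T$. This continuation principle is familiar from singular limits of hyperbolic systems \cite{BY}.

\subsection{Organization of the paper}
Section \ref{s2} contains the collision estimates. Section \ref{s3} treats the Newtonian limit of rEM. Section \ref{s4} gives uniform estimates near local equilibrium, and Section \ref{s5} treats the initial layer. The main results are proved in Section \ref{s6}.

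\subsection{Notations}
Constants never depend on $\eps$, $c$ or $t$. We write $\nu=1+|v|$ and $\mathbb F=E+c^{-1}v\times B$. For a weight $w>0$,
\[
\la f,g\ra_w=\int\frac{fg}w\,dp,\qquad |h|_w^2=\la h,h\ra_w,\qquad |h|_{w,\pm}=|\nu^{\pm1/2}h|_w .
\]
Double bars and $(\cdot,\cdot)_w$ include integration in $x$. The subscript $w$ is omitted when $w=J$. For a set $\cI$ of words, $\|h\|_{\cI}^2=\sum_{D\in\cI}\|Dh\|^2$. The norms $\|h\|_{\cI,\pm}$ and $\|h\|_{k,\pm}$ are defined in the same way from $\|Dh\|_\pm$. The set $\cS$ consists of the words of order at most $s$ with at most $s-1$ derivatives in $x$. Thus $\|h\|_{s-1}\le\|h\|_\cS\le\|h\|_s$.

\section{Preliminaries}\label{s2}

\subsection{Maxwellians}
Fix a compact convex set $\Lambda\subset\R^4\times(0,\infty)$ whose interior contains the closure of the range of $\lambda_0$. From now on $\beta_*$ is small, $c\ge c_0(\beta_*)$ is large, and $\lambda\in\Lambda$. Sections 2.1--2.3 also apply to $c=\infty$. Since $\en\ge\frac13\min(|p|^2,c|p|)$, there is $\vartheta\in(0,1)$ with
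\begin{equation}\label{MJ}
J^{1/\vartheta}\lesssim M_\lambda\lesssim J^3,\qquad \la p\ra^ke^{|p|}\lesssim_kJ^{-1/4}.
\end{equation}
As $\partial_{p_i}=\gamma^{-1}Z_i$, Sobolev's inequality in $\R^6$ gives
\begin{equation}\label{sob}
\|e^{|p|}h\|_{L^\infty}\lesssim\|h\|_4 .
\end{equation}
We have $|v-p|\le|p|^3/(2c^2)$ and $\frac12|p|^2-\en=|p|^4/(2c^2(1+\gamma)^2)$. Hence $M_\lambda-\mu_\lambda$ and each of its derivatives in $\lambda$ and $Z$ is $O(c^{-2}J^2)$. In particular,
\begin{equation}\label{c2}
|M_\lambda-\mu_\lambda|\lesssim c^{-2}J^2,\qquad \|M_{\lambda_0}-\bar M-(\mu-\bar\mu)\|_s\lesssim c^{-2}.
\end{equation}
Put
\[
n(\lambda)=\int M_\lambda dp,\qquad \bA_0=\int\psi\otimes\psi\,M_\lambda dp,\qquad \bA_j=\int v_j\,\psi\otimes\psi\,M_\lambda dp .
\]
These are smooth in $\lambda$, and differ by $O(c^{-2})$ in every $C^k(\Lambda)$ from their values at $c=\infty$. The Hessian of $n$ is $\bA_0$, which is uniformly positive. So $\lambda\mapsto\nabla n=\int\psi M_\lambda dp$ is a diffeomorphism on $\Lambda$ with uniform bounds. Thus \eqref{dec} is well defined when the moments of $F$ are near those of $M_{\lambda_0}$.

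\subsection{Estimates for the collision operator}
The measure $d\pi=v_\phi\,d\omega\,dq\,dp$ on collisions is Lorentz invariant. It is also invariant under $(p,q)\leftrightarrow(p',q')$, under $p\leftrightarrow q$ and under $p'\leftrightarrow q'$; see \cite{StrC}. Write
\[
L_Hh=-2Q(H,h)=\nu_Hh-K_Hh,\qquad \nu_H=4\pi\int v_\phi H(q)\,dq .
\]
By \eqref{moller}, $|v(p)-v(q)|/\gamma(q)\le2v_\phi\le|v(p)-v(q)|$. Restricting $q$ to a large ball for the lower bound, we get
\begin{equation}\label{nu}
\nu_H\approx\nu\qquad\text{if }0\le H\lesssim J\text{ and }\textstyle\int H\,dp\gtrsim1 .
\end{equation}

\begin{lemma}\label{l:tri}
Let $m=M_\lambda+\delta J$ with $0<\delta\le1$, and let $w\in\{J,m\}$. Uniformly in $\delta$,
\begin{equation}\label{tri}
|Q(f,g)|_{w,-}\lesssim|f|_{w,+}|g|_w+|f|_w|g|_{w,+},
\end{equation}
and the gain and loss parts satisfy this bound separately. Moreover $|K_Hh|_w\lesssim|h|_w$ if $w=m$ and $H=M_\lambda$, or if $w=J$ and $|H|\lesssim J$.
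\end{lemma}

\begin{proof}
Both $M=M_\lambda$ and $J$ are multiplicative under collisions, and $M\lesssim J$. Therefore
\[
m(p)m(q)\le M(p')M(q')+C\delta J(p')J(q')\lesssim m(p')J(q').
\]
The same inequality holds with $J$ in place of $m$. Writing $\tilde f=|f|/\sqrt w$, and so on, we bound the gain part of $\la Q(f,g),h\ra_w$ by a constant times
\[
\int\tilde f(p)\tilde g(q)\sqrt{J(q')}\,\tilde h(p')\,d\pi\le\Big(\int\tilde f(p)^2\tilde g(q)^2d\pi\Big)^{\frac12}\Big(\int J(q)\tilde h(p)^2d\pi\Big)^{\frac12}.
\]
The loss part has the same bound because $w\lesssim J$. Since $v_\phi\le\nu(p)+\nu(q)$, \eqref{tri} follows.

In both cases of the second claim, the same identities give
\[
H(p')^2w(q')\lesssim J(p')J(q)w(p),\qquad H(p)^2w(q)\lesssim J(p)J(q)w(p).
\]
Hence
\[
|\la K_Hh,g\ra_w|\lesssim\int\sqrt{J(q)J(p')}\,\tilde h(q')\tilde g(p)\,d\pi+\int\sqrt{J(p)J(q)}\,\tilde h(q)\tilde g(p)\,d\pi .
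\]
The last kernel is Hilbert-Schmidt. For the first, use Cauchy-Schwarz and the symmetry $(p,q,p',q')\mapsto(q',p',q,p)$. It then suffices to bound $\iint v_\phi\sqrt{J(q)J(p')}\,d\omega\,dq$ uniformly in $p$. Now
\[
\en(p')=\frac{\en(p)+\en(q)}2+\frac{c\,\fg}{2\sqrt\fs}(p+q)\cdot\omega .
\]
As $\omega$ ranges over $\mathbb S^2$, this is uniformly distributed on a subinterval of $[0,\infty)$ of length $\ell=c\fg|p+q|/\sqrt\fs$. So
\[
v_\phi\int\sqrt{J(p')}\,d\omega\lesssim\frac{v_\phi}\ell=\frac{\fs}{4p^0q^0|p+q|}\le\frac1{|p+q|},
\]
and $\int\sqrt{J(q)}\,|p+q|^{-1}dq\lesssim1$.
\end{proof}

We use the uniform spectral gap of Wang-Xiao \cite[Proposition 4.13]{WX}. Applied to a fixed global Maxwellian $M$ at rest, it gives $\zeta_0>0$ such that, for all large $c$,
\begin{equation}\label{gap}
\la L_Mh,h\ra_M\ge\zeta_0\inf_{\xi\in\R^5}\int\nu_M\frac{(h-M\psi\cdot\xi)^2}M\,dp .
\end{equation}
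For $c=\infty$ this is the classical hard-sphere estimate. With $\varphi=h/M$, the two sides are built from
\[
\int M(p)M(q)\big[\varphi(p)+\varphi(q)-\varphi(p')-\varphi(q')\big]^2d\pi,\qquad\int M(p)M(q)(\varphi-\psi\cdot\xi)^2(p)\,d\pi .
\]
So \eqref{gap} is invariant under boosts, under multiplication of $M$ by a constant, and under $(p,c)\mapsto(rp,rc)$. It therefore holds for all $M_\lambda$ with $\lambda\in\Lambda$, once $c$ is large.

\begin{lemma}\label{l:coer}
There are $\delta_0,\kappa>0$ such that, for $0<\delta\le\delta_0$ and $m=M_\lambda+\delta J$,
\[
\la L_{M_\lambda}h,h\ra_m\ge\kappa|h|_{m,+}^2-C\Big|\int\psi h\,dp\Big|^2 .
\]
\end{lemma}

\begin{proof}
Write $M=M_\lambda$, $h_1=h\mathbf 1_{|p|\le r}$ and $h_2=h-h_1$, with $1\le r\le c_0$. Then $\nu\gtrsim r$ on the support of $h_2$. By Lemma \ref{l:tri},
\[
\la L_Mh,h\ra_m\ge\la L_Mh_1,h_1\ra_m+\la\nu_Mh_2,h_2\ra_m-Cr^{-1/2}|h|_{m,+}^2 .
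\]
On $|p|\le r$ we have $|m^{-1}-M^{-1}|\le C_r\delta m^{-1}$. By \eqref{tri}, replacing $m$ by $M$ in the first term costs at most $C_r\delta|h|^2_{m,+}$.

For any $\xi$ we have $\bA_0\xi=\int\psi h_1dp-\int\psi(h_1-M\psi\cdot\xi)dp$. So \eqref{gap} and \eqref{nu} give
\[
|h_1|^2_{m,+}\le|h_1|_{M,+}^2\lesssim\la L_Mh_1,h_1\ra_M+\Big|\int\psi h_1dp\Big|^2,
\]
with a constant independent of $r$. Finally $|\int\psi h_2dp|\lesssim|h_2|_m\lesssim r^{-1/2}|h|_{m,+}$. Choose $r$ large and then $\delta_0$ small.
\end{proof}

\subsection{Momentum derivatives}
The operator $\gamma Q$ commutes with Lorentz transformations of the mass shell, and $cZ_i$ generates a boost. Differentiating along the boost and using $Z_i\gamma=c^{-2}v_i\gamma$, we obtain (compare \cite{CL})
\begin{equation}\label{leib}
Z_iQ(f,g)=Q(Z_if,g)+Q(f,Z_ig)-c^{-2}v_iQ(f,g).
\end{equation}
Direct computation gives
\[
Z_iv_j=\delta_{ij}-c^{-2}v_iv_j,\qquad Z_i\gamma^{-1}=-c^{-2}v_i\gamma^{-1},\qquad [Z_i,Z_j]=c^{-2}(v_iZ_j-v_jZ_i).
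\]
Hence polynomials in $v/c$, $1/\gamma$ and $1/c$, which are bounded, form an algebra stable under $Z$. Thus $DQ(f,g)$ equals the usual Leibniz sum, plus terms $O(c^{-1})\,Q(D'f,D''g)$ in which $D',D''$ are subwords of $D$ with $|D'|+|D''|<|D|$.

Since $\mathbb F\cdot\nabla_p=\gamma^{-1}\mathbb F\cdot Z$, the commutator $[\cD,D]h$ is a sum of bounded multiples of $D'h$ and of $\partial_x^{\alpha'}(E,B)\,D'h$. Here $|D'|\le|D|$ and $|\alpha'|+|D'|\le|D|+1$. If $D=\partial_x^\alpha$ with $|\alpha|\le s$, only the second kind occurs, and $D'\in\cS$. If $|\alpha'|\le s-2$ we put the field in $L^\infty_x$. Otherwise $|D'|\le2$ and we put $D'h$ in $L^\infty_x$. For $|D|,|\alpha|\le s$ this gives
\begin{equation}\label{comm}
\|[\cD,D]h\|\lesssim(1+\|(E,B)\|_{H^s})\|h\|_s,\qquad \|[\cD,\partial_x^\alpha]h\|\lesssim\|(E,B)\|_{H^s}\|h\|_\cS .
\end{equation}

\subsection{Local solutions}
The vector field $\cD$ is divergence free. So, for a positive weight $w$,
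\begin{equation}\label{enid}
\frac d{dt}\|h\|_w^2=2(\cD h,h)_w-\iint h^2\,\frac{\cD w}{w^2}\,dp\,dx .
\end{equation}
We use this only when $h$ and $\cD h$ lie in the weighted $L^2$ space and the coefficients are Lipschitz. It is then justified by mollification.

\begin{lemma}\label{l:loc}
For fixed $\eps>0$ and $c<\infty$, \eqref{VMB} has a unique maximal solution with $(F-\bar M,E,B)$ continuous in $\cH^s\times H^s\times H^s$. It continues as long as this norm is bounded. It is classical, and $F\ge0$ if $F^\ini\ge0$.
\end{lemma}

\begin{proof}
The function $R=F-\bar M$ satisfies
\[
\cD R=\eps^{-1}\big(2Q(\bar M,R)+Q(R,R)\big)-\bar\theta^{-1}(E\cdot v)\bar M .
\]
Since $\nu\le1+c$, \eqref{tri} and \eqref{leib} show that $Q$ and $Q(\bar M,\cdot)$ are bounded on $\cH^{s-1}$ and $\cH^s$. The Maxwell group is unitary. By \eqref{comm} and \eqref{enid}, the usual iteration, which freezes the fields in $\cD$ and all right-hand sides, is bounded at order $s$ and contracts at order $s-1$. The time step depends only on the norm of the data. This gives existence, uniqueness and continuation as for symmetric hyperbolic systems \cite{Maj}.

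The constraints propagate by the continuity equation, and $\cH^5\subset C^1_{\rm loc}$. The negative part obeys $\cD F_-\le C_{\eps,c}(Q^+(|F|,F_-)+F_-)$, where $Q^+$ is the gain part. So \eqref{tri} and Gronwall's inequality give $F_-=0$.
\end{proof}

\section{The Newtonian Limit of rEM}\label{s3}

\subsection{The macroscopic equations}
From $\int\nabla_pM_\lambda dp=0$ we get $\int vM_\lambda dp=n(\lambda)b/\beta$. Hence
\[
\cM(U):=\int\psi\,\cD M_\lambda dp=\bA_0\partial_t\lambda+\sum_j\bA_j\partial_j\lambda+n(\lambda)\Big(0,\;E+\frac{b\times B}{c\beta},\;-\frac{b\cdot E}\beta\Big).
\]
We consider rEM with a source $\bg=(\bg_1,\bg_2)$:
\begin{equation}\label{fl}
\cM(U)=\bg_1,\qquad \partial_tE-c\nabla\times B=4\pi n(\lambda)b/\beta+\bg_2,\qquad\partial_tB+c\nabla\times E=0 .
\end{equation}
A solution of \eqref{VMB} of the form \eqref{dec} satisfies \eqref{fl} with
\begin{equation}\label{gG}
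\bg_1=-\dv\int v\psi G\,dp-\int(\mathbb F\cdot\nabla_p\psi)G\,dp,\qquad\bg_2=4\pi\int vG\,dp .
\end{equation}

\begin{lemma}\label{l:stab}
Let $U,U'$ solve \eqref{fl} on $[0,t]\subset[0,T]$ with sources $\bg,\bg'$ and with $\lambda,\lambda'\in\Lambda$. Suppose that $\|U-\bar U\|_{H^{s-1}}$, $\|U'-\bar U\|_{H^{s-1}}$, $\|\partial_t\lambda\|_{L^\infty}$ and $\|\bg'\|_{H^{s-2}}$ are at most $N$. Then
\[
\|(U-U')(t)\|_{H^{s-2}}\le C_N\Big(\|(U-U')(0)\|_{H^{s-2}}+\int_0^t\|\bg-\bg'\|_{H^{s-2}}dt'\Big).
\]
\end{lemma}

\begin{proof}
Multiply each fluid equation by its $\bA_0^{-1}$ and subtract. As $H^{s-2}$ is an algebra,
\[
\Big\|\Big(\partial_t+\sum_j(\bA_0^{-1}\bA_j)(\lambda)\partial_j\Big)(\lambda-\lambda')\Big\|_{H^{s-2}}\le C_N\big(\|U-U'\|_{H^{s-2}}+\|\bg-\bg'\|_{H^{s-2}}\big).
\]
The difference of the currents has the same bound. Now perform the $H^{s-2}$ energy estimate, with symmetrizer $\bA_0(\lambda)$ for the fluid and the identity for the fields. The curl terms, which carry the factor $c$, cancel.
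\end{proof}

\subsection{An approximate solution}
By the energy estimate for \eqref{flat}, $(E^\flat,B^\flat)$ is bounded in $H^s$. Put
\[
W(t)=\int_0^tE^\flat dt',\qquad\Sigma(\lambda)W=(b\cdot W,-\beta W,0).
\]

\begin{lemma}\label{l:app}
We have $\|W\|_{H^{s-1}}+c^{-1}\|B^\flat\|_{H^{s-2}}\lesssim c^{-2}+\fa$ on $[0,T]$. If $c^{-2}+\fa$ is small, then
\[
U_a=(\lambda_a,E_a,B_a):=\big(\lambda_0+\Sigma(\lambda_0)W,\ \nabla\phi+E^\flat,\ B^\flat\big)
\]
solves \eqref{fl} with $\|\bg\|_{H^{s-2}}\lesssim c^{-2}+\fa$.
\end{lemma}

\begin{proof}
Inserting $\rho=\bar n-\Delta\phi/4\pi$ in the force term of \eqref{EP} gives
\[
\partial_t\PP(\rho u)=-\PP\dv\TT,\qquad \TT=\rho u\otimes u-\tfrac1{4\pi}\nabla\phi\otimes\nabla\phi .
\]
The tensor $\TT$ is quadratic, so $\TT$ and $\partial_t\TT$ are bounded in $L^1\cap H^{s-1}$. Since $|\xi|^{-1}\in L^2_{\rm loc}(\R^3)$,
\begin{equation}\label{TT}
\|\Omega^{-2}\PP\dv(\TT,\partial_t\TT)\|_{H^{s-1}}\lesssim c^{-2}.
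\end{equation}
By \eqref{flat}, $B^\flat=B^\ini-c\nabla\times W$ and $(\partial_t^2+\Omega^2)W=c\nabla\times B^\ini+4\pi\PP(\rho u)$. Duhamel's formula and an integration by parts in time yield
\begin{equation}\label{W}
\begin{split}
W(t)={}&\frac{\sin\Omega t}\Omega\PP E^\ini+\frac{1-\cos\Omega t}{\Omega^2}\big(c\nabla\times B^\ini+4\pi\PP(\rho u)(0)\big)\\
&-4\pi\int_0^t\frac{1-\cos\Omega t'}{\Omega^2}\,\PP\dv\TT(t-t')\,dt' .
\end{split}
\end{equation}
The first two multipliers are $O(\la\Omega\ra^{-1})$ and $O(\la\Omega\ra^{-2})$ on $[0,T]$. This proves the first claim.

For $c=\infty$ we have $E\cdot\nabla_p\mu_\lambda=\mu_\lambda\,\psi\cdot\Sigma(\lambda)E$, so that
\[
\cM_\infty(\lambda,E)=\bA_0^\infty(\lambda)\big(\partial_t\lambda-\Sigma(\lambda)E\big)+\sum_j\bA^\infty_j(\lambda)\partial_j\lambda .
\]
The evolution equations in \eqref{EP} read $\cM_\infty(\lambda_0,\nabla\phi)=0$. Moreover,
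\[
\partial_t\lambda_a-\Sigma(\lambda_a)E_a=\partial_t\lambda_0-\Sigma(\lambda_0)\nabla\phi+\Sigma(\partial_t\lambda_0)W+\Sigma(\lambda_0-\lambda_a)E_a .
\]
Hence $\|\cM_\infty(\lambda_a,E_a)\|_{H^{s-2}}\lesssim\|W\|_{H^{s-1}}$. Replacing $\cM_\infty$ by $\cM$ costs $O(c^{-2}+c^{-1}\|B^\flat\|_{H^{s-2}})$.

Finally, $\partial_t\nabla\phi=4\pi(I-\PP)(\rho u)$. So $\bg_2=4\pi(\rho u-n(\lambda_a)b_a/\beta_a)$, which is $O(c^{-2}+\|W\|_{H^{s-2}})$ in $H^{s-2}$.
\end{proof}

\begin{lemma}\label{l:fields}
{\rm(1)} If $\PP E^\ini$ and $B^\ini$ do not depend on $c$, then $\fa\to0$ and $\sup_{t_1\le t\le T}\|(E^\flat,B^\flat)\|_{L^\infty}\to0$ as $c\to\infty$, for every $t_1>0$.

{\rm(2)} If $\PP E^\ini=0$ and $B^\ini=c^{-1}B_1(0)\in L^2$, then $\fa+\|(E^\flat,B^\flat-c^{-1}B_1)\|_{H^{s-2}}\lesssim c^{-2}$.
\end{lemma}

\begin{proof}
(1) We have $\fa\lesssim\|\la\Omega\ra^{-1}(\PP E^\ini,B^\ini,(\rho u)(0))\|_{H^{s-1}}$, which tends to zero by dominated convergence. The Maxwell group acts on divergence-free fields through $e^{\pm i\Omega t}$. For $h\in H^2$, $\|e^{\pm i\Omega t}h\|_{L^\infty}\to0$ as $ct\to\infty$, by density and the dispersive estimate. This handles the free part.

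In the Duhamel part, integrate by parts in time where $\Omega\ge1$. Its $H^2$ norm is then $\lesssim\sup_t\|\la\Omega\ra^{-1}(\rho u,\partial_t(\rho u))\|_{H^2}$. This tends to zero because $(\rho u,\partial_t(\rho u))$ stays in a compact subset of $H^2$.

(2) Since $\nabla\times B_1=-4\pi\PP(\rho u)$, we have $B_1(0)\in H^{s+1}$ and $\fa=c^{-2}\|B_1(0)\|_{H^{s-2}}$. Only the last term of \eqref{W} remains. Differentiating it gives
\[
E^\flat=-4\pi\frac{1-\cos\Omega t}{\Omega^2}\PP\dv\TT(0)-4\pi\int_0^t\frac{1-\cos\Omega(t-t')}{\Omega^2}\PP\dv\partial_t\TT(t')\,dt' .
\]
By \eqref{TT}, both $E^\flat$ and $\Omega^{-1}\partial_tE^\flat$ are $O(c^{-2})$ in $H^{s-2}$. It remains to note that $c\nabla\times(B^\flat-c^{-1}B_1)=\partial_tE^\flat$.
\end{proof}

\subsection{Justification of the limit}
Fix $A$, independent of $c$ and of the data, with
\[
A\ge2+A_\ini+\sup_t\|\lambda_0-\bar\lambda\|_{H^s}+\sup_t\|(\nabla\phi+E^\flat,B^\flat)\|_{H^s}.
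\]
Under \eqref{small}, \eqref{c2} shows that $\lambda(0)$ is well defined and that
\[
\|\lambda(0)-\lambda_0(0)\|_{H^s}\lesssim\fb+c^{-2},\qquad\|(U-U_a)(0)\|_{H^{s-2}}\lesssim\fd .
\]

\begin{proposition}\label{p:rEM}
If $\eta_0$ is small, the solution $U^c$ of rEM with $U^c(0)=U(0)$ exists on $[0,T]$, and
\begin{equation}\label{EM}
\|U^c-\bar U\|_{H^s}\lesssim1,\qquad\|U^c-U_a\|_{H^{s-2}}\lesssim c^{-2}+\fa+\fd .
\end{equation}
In particular $\|U^c-\bar U\|_{H^3}\le A-1$, and $\lambda^c$ stays in a fixed compact subset of the interior of $\Lambda$.
\end{proposition}

\begin{proof}
The system is symmetric hyperbolic, so it has a local solution \cite{Maj}. Suppose that $\lambda^c\in\Lambda$ and $\|U^c-\bar U\|_{H^3}\le A$ on some interval. Then $\nabla_{t,x}\lambda^c$ is bounded there. Moser's inequalities make the $H^s$ energy inequality linear, with a constant depending only on $A$; again the curl terms cancel. This gives the first bound in \eqref{EM}. Lemmas \ref{l:stab} and \ref{l:app} give the second. Since $s-2\ge3$, the second bound strictly improves both assumptions for small $\eta_0$. So they hold up to $T$.
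\end{proof}

\section{Uniform Estimates Near Local Equilibrium}\label{s4}

\subsection{A commuted energy inequality}
The next lemma will be used twice. In it, $\cI$ is either $\cS$ or the set of all words of order at most $s$. We write $D'\prec D$ if $D'\in\cI$ and $|D'|<|D|$.

\begin{lemma}\label{l:en}
Let $\chi\in\{0,1\}$, and let $R$ solve
\[
\cD R=\eps^{-1}\big(2Q(H,R)+Q(R,R)\big)+S,\qquad\|R\|_s+\|(E,B)\|_{H^s}\le N .
\]
Let $w$ be a weight with $J/N\le w\le NJ$ and $|\cD w|\le N\nu w$. Assume:
\begin{enumerate}
\item[(i)] for $|D|\le s$, the function $x\mapsto|DH|_+$ is bounded by $N$ in $L^\infty$ if $D$ has at most $s-2$ derivatives in $x$, and in $L^2$ otherwise;
\item[(ii)] for $D\in\cI$ and almost every $(t,x)$,
\[
\la L_HDR,DR\ra_w\ge N^{-1}|DR|^2_{w,+}-N\sum_{D'\prec D}|D'R|^2-\chi N|DR|^2 .
\]
\end{enumerate}
Then there are $\varsigma,\eta_1,\eps_1,\sigma_1>0$, depending on $N$, such that
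\[
Y^2=\sum_{D\in\cI}\varsigma^{|D|}\|DR\|_w^2,\qquad Y_+^2=\sum_{D\in\cI}\varsigma^{|D|}\|DR\|_{w,+}^2\ge Y^2
\]
satisfy, as long as $\eps\le\eps_1$ and $\|R\|_\cI\le\eta_1$,
\begin{equation}\label{Y}
\frac d{dt}Y^2+\frac{\sigma_1}\eps Y_+^2\le\chi\frac{C_N}\eps Y^2+C_N\eps\big(1+\|S\|_{\cI,-}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For $D\in\cI$,
\[
\cD DR+\eps^{-1}L_HDR=\eps^{-1}\cC_D+DS+[\cD,D]R .
\]
By Section 2.3, $\cC_D$ is a sum of bounded multiples of $Q(D'H,D''R)$ with $D''\prec D$, and of $Q(D'R,D''R)$. In each term $D',D''$ are subwords of $D$ with $|D'|+|D''|\le|D|$. We apply \eqref{tri}.

In a term of the first kind, if $D'$ has at most $s-2$ derivatives in $x$, we put $D'H$ in $L^\infty_x$. Otherwise $|D''|\le1$ and $|D|\ge4$, and we use $\sup_x|D''R|_+\lesssim\|R\|_{3,+}$. In a term of the second kind, the shorter word has order at most $\lfloor s/2\rfloor\le s-3$, and we put that factor in $L^\infty_x$. Thus
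\begin{equation}\label{CD}
\|\cC_D\|_-^2\le C_N\sum_{D'\prec D}\|D'R\|_+^2+C\|R\|_\cI^2\|R\|_{\cI,+}^2 .
\end{equation}
Now \eqref{enid}, (ii), \eqref{comm} and Young's inequality give, for small $\eps$,
\begin{multline*}
\frac d{dt}\|DR\|_w^2+\frac1{N\eps}\|DR\|_{w,+}^2\\
\le\frac{C_N}\eps\Big(\sum_{D'\prec D}\|D'R\|_+^2+\eta_1^2\|R\|_{\cI,+}^2+\chi\|DR\|^2\Big)+C_N\eps\big(1+\|DS\|_-^2\big).
\end{multline*}
Multiply by $\varsigma^{|D|}$ and sum. Taking $\varsigma$ small, and then $\eta_1$ small, absorbs the first two terms on the right.
\end{proof}

\subsection{The a priori estimate}

\begin{proposition}\label{p:main}
There are $N,\eta,\eps_2,\sigma,C>0$, depending only on $A,T,\Lambda,\bar\lambda,\beta_*,s$, with the following property. Let $\eps\le\eps_2$. Let a solution on $[t_0,t_1]\subset[0,T]$ have the form \eqref{dec}, with $\lambda\in\Lambda$ and
\[
\sup_{[t_0,t_1]}\|U-\bar U\|_{H^3}\le A,\qquad\|U(t_0)-\bar U\|_{H^s}\le A,\qquad\|G(t_0)\|_s\le\eta .
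\]
Then on $[t_0,t_1]$,
\begin{equation}\label{apr}
\|U-\bar U\|_{H^s}+\|G\|_s\le N,\qquad\|G(t)\|_\cS\le C\big(\|G(t_0)\|_s\,e^{-\sigma(t-t_0)/\eps}+\eps\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $t_0=0$ and write $M=M_\lambda$. With $\sigma\le\kappa/4$ and $\delta_1\le\delta_0/2$ to be fixed, set
\[
\delta(t)=\delta_1e^{-\sigma t/\eps}+\eps^{1-\vartheta/3},\qquad m=M+\delta J .
\]
For small $\eps$ we have $\eps\le\delta\le\delta_0$ and $|\delta'|\le\sigma\delta/\eps$. For $|\alpha|=s$ put
\[
\xi_\alpha=\partial_x^\alpha\lambda,\qquad G_\alpha=\partial_x^\alpha G,\qquad X_\alpha=M\psi\cdot\xi_\alpha+G_\alpha .
\]
Since $\int\psi X_\alpha dp=\bA_0\xi_\alpha$ and $M\le m\lesssim J$, we have $|X_\alpha|_m\approx|\xi_\alpha|+|G_\alpha|_m$ uniformly in $\delta$. Define
\[
\cE=\sum_{|\alpha|=s}\|X_\alpha\|_m^2+\|\lambda-\bar\lambda\|_{L^2}^2+\|(E,B)\|_{H^s}^2\approx\|U-\bar U\|_{H^s}^2+\sum_{|\alpha|=s}\|G_\alpha\|_m^2 .
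\]
We argue by continuity under the assumptions
\begin{equation}\label{boot}
\cE\le N_0^2,\qquad\|G\|_\cS\le\min(1,\eta_1).
\end{equation}
They imply the first bound in \eqref{apr} with $N=C(N_0+1)$, and $\eta_1=\eta_1(N)$ comes from Step 2. The constants $C_A$ below do not depend on $N_0,\sigma,\delta_1$. The constants $C_N$ do not depend on $\delta_1$.

\smallskip\noindent\emph{Step 1. Time derivatives.}
From \eqref{fl}, \eqref{gG}, Moser's inequalities and $\|G\|_{s-1}\le1$,
\begin{equation}\label{dt}
\|\partial_t\lambda\|_{L^\infty}\le C_A,\qquad\|\partial_t\lambda\|_{H^{s-1}}\le C_A(1+\cE^{1/2}).
\end{equation}
Also,
\begin{equation}\label{DM}
\cD M=M\psi\cdot(\partial_t+v\cdot\nabla_x)\lambda-M\,\mathbb F\cdot(b-\beta v),\qquad\cD J=\beta_*(E\cdot v)J .
\end{equation}
Hence $|\cD M|\le C_A\la p\ra^3M$ and $|\cD J|\le C_A\nu J$. A word in $\cS$ has at most $s-1$ derivatives in $x$, so $\|\cD M\|_\cS\le C_N$.

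\smallskip\noindent\emph{Step 2. The words in $\cS$.}
We have $\cD G=\eps^{-1}(2Q(M,G)+Q(G,G))-\cD M$. We apply Lemma \ref{l:en} with $\cI=\cS$, $H=M$, $w=M+\delta_0J$ and $\chi=0$. Hypothesis (ii) follows from Lemma \ref{l:coer}. Indeed $\int\psi\,\partial_x^\alpha G\,dp=0$, and for $D=Z_iD'$,
\[
\Big|\int\psi DG\,dp\Big|=\Big|\int\partial_{p_i}(\gamma\psi)D'G\,dp\Big|\lesssim|D'G| .
\]
We obtain $Y\approx_N\|G\|_\cS$ and $Y_+\approx_N\|G\|_{\cS,+}$ with
\[
(Y^2)'+\sigma_1\eps^{-1}Y_+^2\le C_N\eps .
\]
Fix $\sigma=\min(\sigma_1/2,\kappa/4)$. Gronwall's inequality gives the second bound in \eqref{apr}. For small $\eta,\eps$ it improves the second assumption in \eqref{boot}. Dividing the differential inequality by $\delta$ gives $(Y^2/\delta)'+\sigma\eps^{-1}Y_+^2/\delta\le C_N\eps^{\vartheta/3}$. Therefore
\begin{equation}\label{y}
\sup_t\frac{Y^2}\delta+\int\frac{Y_+^2}{\eps\delta}\,dt\le C_Ny^2,\qquad y^2:=\frac{\eta^2}{\delta_1}+\eps^{\vartheta/3}.
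\end{equation}

\smallskip\noindent\emph{Step 3. The equation for $X_\alpha$.}
We have
\[
\cD X_\alpha=\eps^{-1}\partial_x^\alpha Q(F,F)+\cC_1+[\cD,\partial_x^\alpha]G,\qquad\cC_1=\cD(M\psi\cdot\xi_\alpha)-\partial_x^\alpha\cD M .
\]
By \eqref{DM}, the derivatives of $\lambda$ of order $s+1$ cancel in $\cC_1$:
\[
\cC_1=(\cD M)\psi\cdot\xi_\alpha-M(\mathbb F\cdot\nabla_p\psi)\cdot\xi_\alpha-[\partial_x^\alpha,M]\,\psi\cdot(\partial_t+v\cdot\nabla_x)\lambda+\partial_x^\alpha\big(M\,\mathbb F\cdot(b-\beta v)\big).
\]
Each term is bounded by $\la p\ra^kM$ times a product of derivatives of $U$, and $|\la p\ra^kM|_m\lesssim1$. The Gagliardo-Nirenberg inequalities and \eqref{dt} give $\|\cC_1\|_m\le C_A(1+\cE^{1/2})$. By \eqref{comm} and $m\ge\delta J$, we have $\|[\cD,\partial_x^\alpha]G\|_m\le C_N\delta^{-1/2}Y$.

\smallskip\noindent\emph{Step 4. The collision term.}
Put $r_\alpha=\delta J\psi\cdot\xi_\alpha$, so that $X_\alpha/m=\psi\cdot\xi_\alpha+(G_\alpha-r_\alpha)/m$. Since $\int\psi\,\partial_x^\alpha Q(F,F)dp=0$,
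\[
(\partial_x^\alpha Q(F,F),X_\alpha)_m=(\partial_x^\alpha Q(F,F),G_\alpha-r_\alpha)_m .
\]
The inequality $m\ge M^\vartheta(\delta J)^{1-\vartheta}$ and \eqref{MJ} give $J^2/m\lesssim\delta^{\vartheta-1}J^\vartheta$. Hence
\[
\|r_\alpha\|_{m,+}^2\le C_N\delta^{1+\vartheta}.
\]
Next, $\partial_x^\alpha Q(F,F)=-L_MG_\alpha+2Q(G,G_\alpha)+\cC_2$, where $\cC_2$ contains at most $s-1$ derivatives of $G$ in each factor. As in \eqref{CD}, $\|\cC_2\|_-\le C_NY_+$. Thus $\|\cC_2\|_{m,-}\le C_N\delta^{-1/2}Y_+$.

Now use \eqref{tri} with the weight $m$, together with $\sup_x|G|_m\le C_N\delta^{-1/2}Y$ and $\sup_x|G|_{m,+}\le C_N\delta^{-1/2}Y_+$. By \eqref{y} and \eqref{boot},
\[
\|Q(G,G_\alpha)\|_{m,-}\le C_Ny\|G_\alpha\|_{m,+}+C_N\delta^{-1/2}Y_+,\qquad\|L_MG_\alpha\|_{m,-}\lesssim\|G_\alpha\|_{m,+}.
\]
For small $y$, Lemma \ref{l:coer} and Young's inequality therefore give
\[
(\partial_x^\alpha Q(F,F),X_\alpha)_m\le-\frac\kappa2\|G_\alpha\|_{m,+}^2+C_N\big(\delta^{1+\vartheta}+\delta^{-1}Y_+^2\big).
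\]

\smallskip\noindent\emph{Step 5. The derivative of the weight.}
By Step 1, $|\cD m|\le C_A(\la p\ra^3M+\delta\nu J)+|\delta'|J$. Since $\la p\ra^3M\lesssim\sqrt{MJ}\le\delta^{-1/2}m$, it follows that
\[
|\cD m|\le(C_A\eps^{-1/2}+\sigma\eps^{-1})\,\nu m .
\]
Use the first of these bounds on $M\psi\cdot\xi_\alpha$, together with $M\le m$, and the second on $G_\alpha$. For small $\eps$ we get
\[
\iint X_\alpha^2\frac{|\cD m|}{m^2}\,dp\,dx\le(C_A+C|\delta'|)\|\xi_\alpha\|_{L^2}^2+\frac\kappa\eps\|G_\alpha\|_{m,+}^2 .
\]

\smallskip\noindent\emph{Step 6. Closing the estimate.}
Insert Steps 3--5 into \eqref{enid}. The last term of Step 5 is absorbed by the dissipation of Step 4. The other two terms of $\cE$ have time derivative at most $C_A(1+\cE)$, by \eqref{dt} and the energy identity for Maxwell's equations. Hence
\[
\cE'\le C_A(1+\cE)+C_N\varrho,\qquad\varrho=\frac{\delta^{1+\vartheta}}\eps+|\delta'|+\frac Y{\sqrt\delta}+\frac{Y_+^2}{\eps\delta}.
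\]
Since $(1-\vartheta/3)(1+\vartheta)\ge1+\vartheta/3$, \eqref{y} gives $\int\varrho\,dt\le C_N(\delta_1+y)$ when $y\le1$. Also $\cE(0)\le C_A$ when $y\le1$.

First choose $N_0^2=2(C_A+2)e^{C_AT}$. Then choose $\delta_1$, and finally $\eta$ and $\eps_2$, so small that $C_N\int\varrho\,dt\le1$ and all the smallness conditions above hold. Gronwall's inequality gives $\cE\le N_0^2/2$. This improves \eqref{boot} and completes the proof.
\end{proof}

\section{The Initial Layer}\label{s5}

\subsection{The homogeneous flow}
For each $x$, let $f(\tau,x,\cdot)\ge0$ be the conservative solution of
\[
\partial_\tau f=Q_\infty(f,f),\qquad f(0)=f^\ini .
\]
We write $\mu^\ini=\mu(0)$.

\begin{lemma}\label{l:hom}
There are $a_1,\sigma_2>0$ and $\Phi\in L^2\cap L^\infty(\R^3)$ such that $f\lesssim e^{-a_1|p|^2}$ and, for $|\alpha|\le s+1$,
\[
\|e^{a_1|p|^2}\partial_{x,p}^\alpha(\mu^\ini-\bar\mu)\|_{L^2_p}\lesssim\Phi(x),\qquad\|e^{a_1|p|^2}\partial_{x,p}^\alpha(f-\mu^\ini)(\tau)\|_{L^2_p}\lesssim e^{-\sigma_2\tau}\Phi(x).
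\]
\end{lemma}

\begin{proof}
Let $\Phi(x)=\sum_{|\alpha|\le s+1}\|e^{a_0|p|^2/2}\partial_{x,p}^\alpha(f^\ini-\bar\mu)\|_{L^2_p}$. By (A), $\Phi\in L^2\cap L^\infty$, and $f^\ini$ has a Gaussian upper bound uniform in $x$. The estimate for $\mu^\ini$ follows from the chain rule.

\smallskip\noindent\emph{Step 1. Known bounds.}
We use two results on the homogeneous hard-sphere equation.
\begin{itemize}
\item If $\int f(0)e^{a'|p|^2}dp\le C'$, then $\sup_\tau\int fe^{a|p|^2}dp\le C$. Here $a>0$ and $C$ depend only on $a'$, $C'$, the mass and the energy (Bobylev \cite{Bob}; \cite[Theorem 2]{ACGM}).
\item The $L^1$ distance from $f(\tau)$ to its Maxwellian is at most $Ce^{-\sigma'\tau}$. Here $\sigma'>0$ and $C$ depend only on the mass and the energy (Mouhot \cite[Theorem 1.2]{Mou}).
\end{itemize}
Rescaling to zero momentum and to unit mass and temperature shows that both bounds are uniform in $x$.

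The pointwise Gaussian bound is due to Gamba-Panferov-Villani \cite{GPV}. To see that it is uniform in $x$, we recall an argument going back to Carleman. By Cauchy-Schwarz,
\[
\nu_f\ge2\pi\Big(\int|p-q|^2f\,dq\Big)^2\Big/\int|p-q|^3f\,dq\ge\nu_0>0 .
\]
For small $a$, the function $\tilde f=e^{a|p|^2}f$ is bounded in $L^1$. Since $|p|^2\le|p'|^2+|q'|^2$, it satisfies $\partial_\tau\tilde f+\nu_0\tilde f\le Q_\infty^+(\tilde f,\tilde f)$. The point $p'$ is uniformly distributed on a sphere of diameter $|p-q|=2v_\phi$. So for every plane $\Pi$ and every point $p_0$,
\[
\int_\Pi Q_\infty^+(\tilde f,\tilde f)+\int\frac{Q_\infty^+(\tilde f,\tilde f)}{|p-p_0|}\,dp\lesssim\|\tilde f\|_{L^1}^2 .
\]
Hence $\int_\Pi\tilde f$ and $\int\tilde f|p-p_0|^{-1}dp$ stay bounded. Let $\Pi_{p,p'}$ be the plane through $p$ orthogonal to $p'-p$. Carleman's representation
\[
Q_\infty^+(\tilde f,\tilde f)(p)=C\int\frac{\tilde f(p')}{|p-p'|}\Big(\int_{\Pi_{p,p'}}\tilde f\Big)dp'
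\]
shows that $Q_\infty^+(\tilde f,\tilde f)$ is bounded, and therefore so is $\tilde f$.

\smallskip\noindent\emph{Step 2. The linearized operator.}
We use Section \ref{s2} with $c=\infty$ and any sufficiently small $\beta_*$. Put $w=\mu^\ini+\delta_0J$. By Step 1 and interpolation, $\sup_x|f-\mu^\ini|_+\to0$ as $\tau\to\infty$. For $H=f$ or $H=(f+\mu^\ini)/2$, there are thus $\tau_1,\kappa'>0$ such that
\begin{equation}\label{lin}
\la L_Hh,h\ra_w\ge\kappa'|h|_{w,+}^2-C\Big|\int\psi h\,dp\Big|^2-C\mathbf 1_{\tau\le\tau_1}|h|_w^2 .
\end{equation}
For $\tau>\tau_1$ this follows from Lemma \ref{l:coer} and \eqref{tri}. For $\tau\le\tau_1$ it follows from \eqref{nu} and the boundedness of $K_H$.

\smallskip\noindent\emph{Step 3. Induction on the number of derivatives.}
The function $g=f-\mu^\ini$ has zero moments and solves $\partial_\tau g+L_{(f+\mu^\ini)/2}\,g=0$. So \eqref{lin} gives the claim for $\alpha=0$.

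The difference of any two solutions obeys such a linear equation, with $H$ their mean. Taking difference quotients in $x$, and in $p$ by Galilean invariance, shows successively that the derivatives exist and satisfy
\[
(\partial_\tau+L_f)\partial^\alpha g=2\sum_{\alpha'<\alpha}\binom\alpha{\alpha'}Q_\infty(\partial^{\alpha-\alpha'}\mu^\ini,\partial^{\alpha'}g)+\sum_{0<\alpha'<\alpha}\binom\alpha{\alpha'}Q_\infty(\partial^{\alpha-\alpha'}g,\partial^{\alpha'}g).
\]
Assume the claim for lower orders, and decrease $\beta_*$ to absorb the factor $\nu$. By \eqref{tri}, the right side is $O(e^{-\sigma_2\tau}\Phi)$ in $|\cdot|_-$. The moments of $\partial^\alpha g$ either vanish or, after an integration by parts, have the same bound. By \eqref{lin},
\[
\partial_\tau|\partial^\alpha g|_w^2+\kappa'|\partial^\alpha g|_w^2\le C\mathbf 1_{\tau\le\tau_1}|\partial^\alpha g|_w^2+Ce^{-2\sigma_2\tau}\Phi^2 .
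\]
This proves the claim for $\alpha$, with smaller $a_1$ and $\sigma_2$.
\end{proof}

\subsection{Comparison with the solution of rVMB}
From now on $\beta_*\le a_1/2$. Set
\[
F_a(t)=\bar M+z_c\big(f(t/\eps)-\bar\mu\big),\qquad\text{so that}\qquad z_cf(t/\eps)\le F_a\lesssim J .
\]

\begin{lemma}\label{l:layer}
For any $\tau_*,\eta'>0$ there is $\eta_0>0$ such that, under \eqref{small}, the solution exists on $[0,\tau_*\eps]$ and satisfies there
\[
\|F-F_a\|_s\le\eta',\qquad\|(E,B)\|_{H^s}\le A_\ini+\eta' .
\]
\end{lemma}

\begin{proof}
The difference $R=F-F_a$ solves the equation of Lemma \ref{l:en} with $H=F_a$ and
\[
S=\eps^{-1}\cR(t/\eps)-(\cD-\partial_t)F_a,\qquad\cR=Q(F_a,F_a)-z_cQ_\infty(f,f).
\]
We first claim that
\begin{equation}\label{res}
\int_0^{\tau_*}\|\cR\|_{s,-}^2\,d\tau\to0\qquad\text{as }c\to\infty .
\end{equation}
With $h=f-\bar\mu$ we have $\cR=z_c[Q(2\bar M+z_ch,h)-Q_\infty(2\bar\mu+h,h)]$. A word $D$ differs from the corresponding ordinary derivative by an operator of no higher order with coefficients $O(c^{-1}\la p\ra^k)$. Use \eqref{leib}, \eqref{tri} and Lemma \ref{l:hom}. Up to an error $O(c^{-1}\Phi(x))$ in $|\cdot|_-$, the function $D\cR$ is then a finite sum of terms $(Q-Q_\infty)(h_1,h_2)$. Here $h_1$ and $h_2$ are ordinary derivatives of $2\bar\mu+h$ and $h$, and do not depend on $c$. By \eqref{tri}, uniformly in $c$,
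\[
|(Q-Q_\infty)(h_1,h_2)|_-\lesssim\|e^{a_1|p|^2}h_1\|_{L^2_p}\|e^{a_1|p|^2}h_2\|_{L^2_p}\lesssim\Phi(x).
\]
Suppose $h_1,h_2$ are continuous with compact support. Then $Q(h_1,h_2)\to Q_\infty(h_1,h_2)$ boundedly and pointwise, with supports in a fixed ball by conservation of energy. By density, the left side tends to zero for every $(\tau,x)$. Dominated convergence gives \eqref{res}.

Now apply Lemma \ref{l:en} with all words of order at most $s$, with $w=J$ and $\chi=1$. We do so on the interval where $\|R\|_s\le\min(1,\eta_1)$ and $\|(E,B)\|_{H^s}\le A_\ini+1$. Hypothesis (i) follows from Lemma \ref{l:hom}, and (ii) from \eqref{nu} and Lemma \ref{l:tri}. Lemma \ref{l:hom} also gives $\|(\cD-\partial_t)F_a\|_s\lesssim1$. Since $\|R(0)\|_s\lesssim\fb+c^{-2}$, \eqref{Y} yields for $t\le\tau_*\eps$
\[
\|R(t)\|_s^2\le Ce^{C\tau_*}\Big(\fb^2+c^{-4}+\tau_*\eps^2+\int_0^{\tau_*}\|\cR\|_{s,-}^2d\tau\Big).
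\]
The current is bounded in $H^s$, so $\|(E,B)(t)\|_{H^s}\le A_\ini+C\tau_*\eps$. For small $\eta_0$ these bounds improve the two assumptions, and Lemma \ref{l:loc} finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s6}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\eta$ be given by Proposition \ref{p:main}. By \eqref{c2},
\[
F_a-M_{\lambda_0(0)}=z_c\big(f(t/\eps)-\mu^\ini\big)+O(c^{-2})\qquad\text{in }\cH^s .
\]
The classical moments of $f-\mu^\ini$ vanish, so its moments against $\psi$ are $O(c^{-2})$ in $H^s$. By Lemmas \ref{l:hom} and \ref{l:layer}, the decomposition \eqref{dec} is defined on $[0,\tau_*\eps]$, and there
\[
\|\lambda(t)-\lambda_0(0)\|_{H^s}\le C(\eta'+c^{-2}),\qquad\|G(t)\|_s\le C(e^{-\sigma_2t/\eps}+\eta'+c^{-2}).
\]
Here $C$ does not depend on $\tau_*$ or $\eta'$. Choose $\tau_*$ large, then $\eta'$ small, then $\eta_0$ small. We obtain $\|G(\tau_*\eps)\|_s\le\eta$, and $\|U-\bar U\|_{H^s}\le A-1$ on $[0,\tau_*\eps]$. On this interval $\lambda$ stays in the interior of $\Lambda$.

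Put $t_0=0$ if $\|G(0)\|_s\le\eta$, and $t_0=\tau_*\eps$ otherwise. Let $t_1\le T$ be the supremum of the times up to which the solution exists, has the form \eqref{dec} with $\lambda\in\Lambda$, and satisfies $\|U-\bar U\|_{H^3}\le A$. Proposition \ref{p:main} applies on compact subintervals of $[t_0,t_1)$. It bounds $F-\bar M$ in $\cH^s$ and $(E,B)$ in $H^s$, so the solution extends beyond $t_1$.

It also gives the first estimate in \eqref{hydro} on $[0,t_1]$. If $t_0=0$ this is immediate. Otherwise $\|G(0)\|_s>\eta$, and the layer is accounted for by a factor $Ce^{\sigma\tau_*}/\eta$ in the constant.

Consequently the source \eqref{gG} satisfies
\[
\int_0^{t_1}\|\bg\|_{H^{s-2}}dt\lesssim\int_0^{t_1}\|G\|_{s-1}dt\lesssim\eps .
\]
By \eqref{fl}, $\partial_t\lambda$ is bounded. Lemma \ref{l:stab} with $U'=U^c$ gives the second estimate in \eqref{hydro} on $[0,t_1]$. By Proposition \ref{p:rEM}, for small $\eps$ the conditions defining $t_1$ hold at $t_1$ with room to spare. Hence $t_1=T$. The remaining assertions are in Lemma \ref{l:loc}.
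\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Estimate \eqref{lim1} follows from \eqref{hydro}, \eqref{EM} and Lemma \ref{l:app}. For \eqref{lim2}, write
\[
F-\mu=G+(M_\lambda-M_{\lambda_0})+(M_{\lambda_0}-\mu),
\]
and use \eqref{sob} with \eqref{hydro}, then \eqref{lim1}, then \eqref{c2}.

Let $\Theta$ be the left side of \eqref{lower}. We may assume $\Theta\le\eta_0$. As $|x|\to\infty$, $F-\mu\to\bar M-\bar\mu$. For bounded $p$,
\[
\log(\bar M/\bar\mu)=\log z_c+|p|^4/(8\bar\theta c^2)+O(c^{-4}).
\]
Comparing $p=0$ with $|p|=1$ gives $\Theta\gtrsim c^{-2}$.

Let $\cD_\infty=\partial_t+p\cdot\nabla_x-\nabla\phi\cdot\nabla_p$ and $V=(p-u)/\sqrt\theta$. By \eqref{EP},
\[
\cD_\infty\mu=\mu\Big[\Big(V\otimes V-\frac{|V|^2}3I\Big):\nabla u+\frac{|V|^2-5}{2\sqrt\theta}\,V\cdot\nabla\theta\Big].
\]
Suppose this vanishes identically. Then $\theta=\bar\theta$, and the trace-free symmetric part of $\nabla u$ vanishes. Since $u\in H^1$, the Fourier transform gives $u=0$. The momentum equation becomes $\bar\theta\nabla\rho=-\rho\nabla\phi$, whence
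\[
\bar\theta\int\frac{|\nabla\rho|^2}\rho\,dx=-4\pi\int(\rho-\bar n)^2dx .
\]
So the solution is constant. In every other case we can fix $\varphi\in C_c^\infty((0,T)\times\R^6)$ with $\iiint\varphi\,\cD_\infty\mu=1$. Integration by parts gives
\[
\iiint\varphi\,\cD F=1+\iiint\mu\,(E-\nabla\phi)\cdot\nabla_p\varphi+O(\Theta+c^{-1}).
\]
By \eqref{lim1}, $E-\nabla\phi=\partial_tW+O(\eta_0)$, and $W=O(\eta_0)$ by Lemma \ref{l:app}. One more integration by parts, in $t$, shows that the middle term is $O(\eta_0)$. So the left side is at least $1/2$ if $\eta_0$ is small.

On the other hand $\eps\cD F=Q(F-M_{\lambda_0},F+M_{\lambda_0})$, and $\|Q(f,g)\|_{L^1_p}\lesssim\|\nu f\|_{L^1_p}\|\nu g\|_{L^1_p}$. Hence $\eps\lesssim\Theta+c^{-2}\lesssim\Theta$, which proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Both families satisfy Gauss's law, since their densities are $\bar n+z_c(\rho(0)-\bar n)$ and $\rho(0)$. They are nonnegative because $\bar M\ge z_c\bar\mu$. By Section 2.1, $\fb+\fd\lesssim c^{-2}$ and $\|G(0)\|_s\lesssim1$. For \eqref{db}, $G(0)=0$. The two statements now follow from Theorem \ref{t2} and the two parts of Lemma \ref{l:fields}.
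\end{proof}

\end{document}
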